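\documentclass[aps, pra, reprint]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{Conversion between Feshbach and ground-state molecules\\ with an error linear in the laser linewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically how the conversion between Feshbach and ground-state molecules can be made quadratically less sensitive to laser phase noise. The error of stimulated Raman adiabatic passage scales as $\sqrt{\epsilon}$, where $\epsilon=\gamma W/\Omega^2$ combines the excited-state width $\gamma$, the two-photon linewidth $W$, and the Rabi frequency $\Omega$. We prove that no choice of pulses changes this scaling for a single pass. If converted molecules are stored away from the light, the optimal error becomes proportional to $\epsilon^{1-2^{-N}}$ for $N$ passes and to $\epsilon$ for continuous storage. In each case we give a pulse sequence and a matching bound on all sequences. In a three-level model that reproduces the efficiency of 80\% measured for $^{23}$Na$^{40}$K, a single pass can reach 87\% and cannot exceed about 90\%, while continuous storage allows 99\% with the same lasers. For the parameters of the RbCs experiment that achieved 98.7\%, the model gives 99.7\% including magnetic-field noise.
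\end{abstract}

\maketitle

\section{Introduction}

Ultracold bialkali molecules are a resource for quantum simulation and computation~\cite{Gregory2026}. They are usually brought from a Feshbach state to the absolute ground state by stimulated Raman adiabatic passage (STIRAP)~\cite{Ni2008,Vitanov2017}, and they are detected by reversing this step. The transfer error therefore limits both preparation and readout.

Progress has come mainly from stronger transitions and quieter lasers. Bause \textit{et al.}~\cite{Bause2021} reached 80\% in $^{23}$Na$^{40}$K by using closed-channel dominated Feshbach molecules and filter cavities. Maddox \textit{et al.}~\cite{Maddox2024} reached 98.7(1)\% in RbCs with feedforward cancellation of phase noise, which is the highest measured value we know of. Both groups describe their data by the law of Yatsenko \textit{et al.}~\cite{Yatsenko2002,Yatsenko2014}, which we write as
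\begin{equation}
\label{eq-standard}
\eta=\exp\left(-\frac{\pi^2\gamma}{\Omega^2\tau}-\frac{W\tau}{8}\right)\le \exp\left(-\frac{\pi}{\sqrt2}\frac{\sqrt{\gamma W}}{\Omega}\right).
\end{equation}
Here, $\tau$ is the pulse duration, $\Omega$ the peak Rabi frequency, $\gamma$ the width of the intermediate state, and $W$ an effective two-photon linewidth. Reducing the error tenfold thus takes a hundredfold improvement in intensity or noise.

Pulse optimization has been studied for decay alone~\cite{Yuan2012,Stefanatos2022} and for several competing loss channels~\cite{Wang2016}. The closest work is that of Luo \textit{et al.}~\cite{Luo2024}, who optimized quasi-adiabatic transfers with decay, dephasing, and bounded couplings by a least-action principle. We do not claim the leading-order optimum of a single pass, which falls within their theory.

Here, we remove the square root from Eq.~(\ref{eq-standard}). Far from one-photon resonance, dephasing leaves a molecule in its initial state and does not destroy it. The transfer can then be attempted again, provided that the converted molecules have been set aside. We determine the optimal error for any fixed number of attempts and for continuous storage. We also bound the single-pass efficiency without an adiabatic approximation, which shows that the gain cannot be obtained by pulse shaping.

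Several ingredients have precedents. Detuned Raman transfer is used for NaCs~\cite{Cairncross2021}, and repeated shelving improves the readout of trapped ions~\cite{Keselman2011}. In cavity QED, efficiencies of the form $C/(1+C)$ are familiar~\cite{Gorshkov2007}, and dissipation or heralding can turn an error $C^{-1/2}$ into $C^{-1}$~\cite{Kastoryano2011,Borregaard2015}. Wellnitz \textit{et al.}~\cite{Wellnitz2020} proposed dissipative molecule formation in a cavity. Our schemes need no cavity around the molecules, and their cooperativity is set by the laser linewidth. This work is theoretical, and all predicted numbers are evaluations of the formulas derived below.

\section{Model of the transfer}
\label{section-model}

The pump couples the Feshbach state $|F\rangle$ to the excited state $|E\rangle$, and the Stokes beam couples $|E\rangle$ to the ground state $|G\rangle$. With $\hbar=1$ and $\Pi_i=|i\rangle\langle i|$,
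\begin{equation}
H=\tfrac12\left(\Omega_p|E\rangle\langle F|+\Omega_S|E\rangle\langle G|+\mathrm{h.c.}\right)+\Delta\Pi_E+\delta\Pi_G .
\end{equation}
The detunings and the complex Rabi frequencies may depend on time in any piecewise continuous way, subject to $|\Omega_p|\le\hat\Omega_p$ and $|\Omega_S|\le\hat\Omega_S$. Molecules that decay from $|E\rangle$ are lost. The laser phases diffuse independently with full linewidths $W_p$ and $W_S$, and $W=W_p+W_S$. The noise-averaged state obeys
\begin{equation}
\label{eq-master}
\dot\rho=-i[H,\rho]-\tfrac{\gamma}{2}\{\Pi_E,\rho\}+W_p\mathcal D[\Pi_F]\rho+W_S\mathcal D[\Pi_G]\rho ,
\end{equation}
where $\mathcal D[L]\rho=-\frac12[L,[L,\rho]]$. We call the initial state $|a\rangle$ and the target $|b\rangle$, so that $(a,b)=(F,G)$ for creation and $(G,F)$ for detection. The symbols $\Omega_{a,b}$ and $W_{a,b}$ refer to the laser that addresses the respective state. We abbreviate
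\begin{equation}
\epsilon=\frac{\gamma W}{\hat\Omega_p^2},\quad A=\frac43\sqrt\epsilon,\quad k=\sqrt{\frac{W}{\gamma}},\quad \nu=\frac{k\hat\Omega_p}{2}.
\end{equation}

Our bounds rest on one decomposition of Eq.~(\ref{eq-master}). For any real functions $c_F(t)$ and $c_G(t)$, define
\begin{align}
L_F&=\sqrt{W_p}\,(\Pi_F-c_F),\qquad L_G=\sqrt{W_S}\,(\Pi_G-c_G),\nonumber\\
M&=iH+\tfrac12\left(\gamma\Pi_E+L_F^2+L_G^2\right).
\end{align}
Constants drop out of $\mathcal D$, so $\dot\rho=-M\rho-\rho M^\dagger+\sum_iL_i\rho L_i$. Let $\psi$ be the no-jump solution, $\dot\psi=-M\psi$, with the same initial state as $\rho$. Every term in the expansion of $\rho$ in powers of the jump term is positive, and hence
\begin{equation}
\label{eq-nojump}
\rho(t)\ge|\psi(t)\rangle\langle\psi(t)| .
\end{equation}

\section{Storage of converted molecules}
\label{section-storage}

By storage we mean moving population from $|b\rangle$ to states that no longer interact with the Raman light. It counts as converted from then on. We consider two versions.

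In an \emph{$N$-pass sequence}, each pass is an arbitrary pulse. After each pass the light is off, any population of $|E\rangle$ decays, and all population of $|b\rangle$ is stored. For $N=1$ this is the ordinary transfer problem.

In \emph{continuous storage}, the target is emptied at a rate $\kappa(t)\ge0$. This adds $-\frac\kappa2\{\Pi_b,\rho\}$ to Eq.~(\ref{eq-master}) and $\frac\kappa2\Pi_b$ to $M$. The efficiency after a time $T$ is
\begin{equation}
\eta=\rho_{bb}(T)+\int_0^T\kappa\rho_{bb}\,dt .
\end{equation}
The $N$-pass sequences are limiting cases.

For detection, storage means dissociating the Feshbach molecules, which is required in any case. Radiofrequency coupling to the atomic continuum~\cite{Wu2012} would provide a constant $\kappa$, and repeated cycles of transfer and dissociation have been used to read out several rotational states~\cite{Picard2024,Ruttley2024}.

For creation, converted molecules could be moved out of the beams, where they remain in the absolute internal ground state. They could also be shelved in other long-lived levels. Either way the sample is spread over more states, which costs entropy. The cost is avoided only if a measurement records the outcome. We treat storage as lossless throughout.

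\section{Results}

\subsection{Limit of a single pass}
\label{section-single}

Let $\eta_1^*$ be the supremum of the single-pass efficiency over all pulses, and let $R=\hat\Omega_S/\hat\Omega_p$. In both directions we find
\begin{align}
\eta_1^*&\le\tfrac12\left(1+e^{-2A'}\right),\qquad A'=\frac{A}{1+k^2+3A/2},\label{eq-upper}\\
\eta_1^*&\ge\exp\left[-A(1+k^2)^2\left(1+\frac\epsilon3+\frac{2}{R^3}\right)\right].\label{eq-lower}
\end{align}
The first inequality holds for all parameters. The second holds for $\epsilon\le0.05$, $k^2\le0.05$, and $R\ge2$. For weak noise and a strong Stokes beam, both give $1-\eta_1^*\simeq A$.

We begin with Eq.~(\ref{eq-upper}). Let $p,w,q$ be the populations of $|F\rangle,|E\rangle,|G\rangle$ in $\hat\psi=\psi/\|\psi\|$, and choose $c_F=p$ and $c_G=q$ at every instant. Then $L_i\hat\psi\perp\hat\psi$, which is the orthogonal-jump decomposition of Di\'osi~\cite{Diosi1986}. The squared norm of $\psi$ decays at the rate $l+j$, where
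\begin{equation}
l=\gamma w,\qquad j=W_p\,p(1-p)+W_S\,q(1-q).
\end{equation}
We write $\Lambda=\int_0^Tl\,dt$ and $J=\int_0^Tj\,dt$.

Let $X(t)$ solve the adjoint equation
\begin{equation}
\dot X=M^\dagger X+XM-\sum_iL_iXL_i,\qquad X(T)=\Pi_b .
\end{equation}
Its expectation values are success probabilities, so $X\ge0$. Since $\mathrm{tr}\,\dot X=\gamma X_{EE}\ge0$, we also have $\mathrm{tr}\,X\le1$. Put $x=\langle\hat\psi|X|\hat\psi\rangle$. Then $x(0)=\eta$, and $x_T\equiv x(T)$ is the final target population of $\hat\psi$. In any unit vector orthogonal to $\hat\psi$, the expectation of $X$ is at most $1-x$. It follows that
\begin{align}
\dot x&=(l+j)x-\sum_i\langle\hat\psi|L_iXL_i|\hat\psi\rangle\nonumber\\
&\ge(l+j)x-j(1-x)\ge(l+j)(2x-1).
\end{align}
Integration gives
\begin{equation}
\label{eq-sandwich}
2\eta-1\le(2x_T-1)\,e^{-2(\Lambda+J)} .
\end{equation}

Next, we show that $\Lambda+J$ cannot be small. The no-jump equation yields
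\begin{equation}
\dot p=\dot p_H+p\left[l+W_p(1-p)(2p-1)+W_Sq(1-2q)\right],
\end{equation}
where the Hamiltonian part obeys $|\dot p_H|\le\hat\Omega_p\sqrt{pw}$. Using $p+w+q=1$, we obtain
\begin{equation}
|\dot p|\le\hat\Omega_p\sqrt{pw}+l+j,\qquad Wp(1-p)\le j+k^2l .
\end{equation}
The function $\Phi=A(1-p)^{3/2}$ therefore satisfies
\begin{equation}
|\dot\Phi|\le2\sqrt{l(j+k^2l)}+\tfrac32A(l+j).
\end{equation}
It changes by at least $Ax_T^{3/2}$. For creation this holds because $1-p(T)\ge x_T$, and for detection because $1-(1-x_T)^{3/2}\ge x_T$. We apply $2\sqrt{uv}\le u/\lambda+\lambda v$ and integrate. For every $\lambda>0$,
\begin{equation}
\label{eq-action}
Ax_T^{3/2}\le\left(\frac1\lambda+\lambda k^2+\frac{3A}2\right)\Lambda+\left(\lambda+\frac{3A}2\right)J .
\end{equation}
With $\lambda=1$ this gives $\Lambda+J\ge A'x_T^{3/2}$. If $x_T\le1/2$, Eq.~(\ref{eq-sandwich}) implies $\eta\le1/2$. Otherwise we use that $(2x-1)\exp(-2A'x^{3/2})$ increases on $[1/2,1]$, because $A'<2/3$. Its value at $x=1$ proves Eq.~(\ref{eq-upper}).

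For Eq.~(\ref{eq-lower}), we take $\Delta=\delta=0$ and real fields. Write $\psi=f|F\rangle-ie|E\rangle-g|G\rangle$, $z=g/f=\tan\theta$, and $y=e/f$. With the choice $c_F=\cos^2\theta$ and $c_G=\sin^2\theta$, the no-jump equation becomes
\begin{align}
2\dot z&=(\Omega_S+\Omega_pz)y-Wz\cos2\theta,\label{eq-z}\\
2\dot y&=\Omega_p(1+y^2)-\Omega_Sz-(\gamma+W_p\cos2\theta)y .
\end{align}
We keep the state on the curve $y=k\sin\theta$, where decay and dephasing contribute almost equally. This requires $\dot y=k\dot z\cos^3\theta$, or
\begin{equation}
\label{eq-pulse}
\Omega_p(1+k^2\sin^4\theta)=\Omega_S\tan\theta\,(1+k^2\cos^4\theta)+k\tilde\gamma\sin\theta ,
\end{equation}
with $\tilde\gamma=\gamma+(W_p-W\cos^2\theta)\cos2\theta$, so that $|\tilde\gamma-\gamma|\le W$.

The pulse is defined as follows. We set $\Omega_p=\hat\Omega_p$ and solve Eq.~(\ref{eq-pulse}) for $\Omega_S$. If the result exceeds $\hat\Omega_S$, we set $\Omega_S=\hat\Omega_S$ and solve for $\Omega_p$. Both fields are then positive and within their limits, and Eq.~(\ref{eq-z}) determines $\theta(t)$. To leading order, the pump is constant and $\Omega_S=\hat\Omega_p/\sinh\nu t$. On the curve, the squared norm decays at a rate of at most
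\begin{equation}
\label{eq-rate}
(2+k^2)\,W\sin^2\theta\cos^2\theta .
\end{equation}

When the pump is at its limit, Eqs.~(\ref{eq-z}) and (\ref{eq-pulse}) give
\begin{equation}
\dot\theta\ge\frac{\nu\cos\theta}{1+k^2}\left[1-\beta h(\sin\theta)\right],
\end{equation}
where $\beta=(1+k^2)\sqrt\epsilon$ and $h(u)=u(2-3u^2)<0.63$. Now $\int_0^1u^2h\,du=0$ and $\int_0^1u^2h^2du=3/35$, so
\begin{equation}
\int_0^1\frac{3u^2\,du}{1-\beta h}\le1+\frac{9}{35}\frac{\beta^2}{1-0.63\beta}\le1+\frac\epsilon3 .
\end{equation}
Since $2W/3\nu=A$, this part of the pulse contributes at most $A(1+k^2)^2(1+\epsilon/3)$ to the time integral of Eq.~(\ref{eq-rate}).

The Stokes beam can be at its limit only if $\tan\theta<(1+k^2)/R$. There, Eq.~(\ref{eq-z}) gives
\begin{equation}
\dot\theta\ge\frac{W}{2\sqrt\epsilon}\left(R\cos\theta-\sqrt\epsilon\right)\sin\theta\cos\theta ,
\end{equation}
and the bracket exceeds $0.77R$. This part contributes at most $2A(1+k^2)^2/R^3$.

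We run the pulse from $\theta=\theta_0$ to $\pi/2-\theta_0$, which takes a finite time. Starting in $|F\rangle$ instead of on the curve changes the efficiency by $O(\theta_0)$, because Eq.~(\ref{eq-master}) contracts the trace norm. Equation~(\ref{eq-nojump}) then gives Eq.~(\ref{eq-lower}) as $\theta_0\to0$. The time-reversed pulse has the same efficiency for detection, since for real $H$ the backward adjoint equation is the complex conjugate of Eq.~(\ref{eq-master}).

\subsection{Repeated passes}
\label{section-repeated}

Let $\mathcal E_N$ be the infimum of $1-\eta$ over all $N$-pass sequences with an unrestricted Stokes beam. For fixed $N$, $\gamma$, and $\hat\Omega_p$, we find in both directions
\begin{equation}
\label{eq-npass}
\mathcal E_N=A^{\,2-2^{1-N}}\left[1+o(1)\right]\qquad(W\to0).
\end{equation}
One additional pass thus changes the error from $\epsilon^{1/2}$ to $\epsilon^{3/4}$, and a second one to $\epsilon^{7/8}$.

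Suppose that the first pass converts a fraction $\eta_1$, leaves $r$ in $|a\rangle$, and loses $s=1-\eta_1-r$. Then $\mathcal E_N=\inf(s+\xi r)$, with $\xi=\mathcal E_{N-1}$ and $\mathcal E_0=1$. Equation~(\ref{eq-npass}) follows by induction from
\begin{equation}
\label{eq-step}
\inf(s+\xi r)=A\sqrt\xi\,[1+o(1)].
\end{equation}
We prove this whenever $\xi\le1$ and $\mu\equiv A/\sqrt\xi\to0$, as is the case at every step of the induction.

For the lower bound, we may assume $s+\xi r\le A\sqrt\xi$. Then $1-\eta_1\le\mu\to0$. By Eq.~(\ref{eq-sandwich}), $x_T\to1$ and $\Lambda+J\le(1-\eta_1)[1+o(1)]$. By Eq.~(\ref{eq-nojump}), $s\ge\int l\,\|\psi\|^2dt\ge\Lambda e^{-\Lambda-J}$. Together,
\begin{equation}
s+\xi r=(1-\xi)s+\xi(1-\eta_1)\ge(\Lambda+\xi J)[1-o(1)].
\end{equation}
Equation~(\ref{eq-action}) with $\lambda=\sqrt\xi$, multiplied by $\sqrt\xi$, gives $\Lambda+\xi J\ge A\sqrt\xi\,[1-o(1)]$.

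To reach this bound, we hold $\Omega_p=\hat\Omega_p$ and $\Omega_S$ constant and shape the detunings:
\begin{equation}
\Delta=\frac{\Omega_p\Omega_S}{4\dot\theta},\qquad\delta=\frac{\Omega_S^2-\Omega_p^2}{4\Delta}.
\end{equation}
Here $\dot\theta=\pm\sqrt\xi\,\nu(\cos\theta+c)$ with a fixed $c>0$, and $\theta$ runs from $0$ to $\pi/2$ for creation or back for detection. The duration $T$ is proportional to $1/(A\sqrt\xi)$. Therefore $|\Delta|$ is of order $T$, $\dot\Delta=O(1)$, and $WT=O(\mu)$.

Consider first the motion without phase noise, with amplitudes $\psi_F,\psi_E,\psi_G$. The quantity
\begin{equation}
\chi=\psi_E+\frac{\Omega_p\psi_F+\Omega_S\psi_G}{2\Delta-i\gamma}
\end{equation}
obeys $\dot\chi=-(i\Delta+\gamma/2)\chi+O(|\chi|/T+T^{-2})$. It is thus $O(T^{-2})$, apart from a transient of size $O(1/T)$ that lasts a time $O(1/\gamma)$. Inserting this into the equations for the other amplitudes gives $(\psi_F,\psi_G)=(\cos\theta,i\sin\theta)+O(1/T)$, up to a common phase.

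The identity $\mathcal D[\Pi]=\mathcal D[1-2\Pi]/4$ shows that the phase noise is equivalent to sign flips of $\psi_F$ or $\psi_G$, occurring as a Poisson process of total rate $W/4$. Each flip adds one transient of the above kind. A single flip at the angle $\theta$ leaves a population $\sin^22\theta+O(1/T)$ in $|a\rangle$. Two or more flips have probability $O(\mu^2)$. Histories with $n$ flips lose $O[(n+1)^2/T]$, so those with $n\ge1$ contribute only $O(\mu/T)$ to $s$. Up to factors $1+o(1)$,
\begin{align}
s&=4\gamma\int_0^T\dot\theta^2\left(\frac{\sin^2\theta}{\Omega_p^2}+\frac{\cos^2\theta}{\Omega_S^2}\right)dt,\\
r&=W\int_0^T\sin^2\theta\cos^2\theta\,dt .
\end{align}
Taking $c\to0$ and $\Omega_S\to\infty$ after the limit $W\to0$, we obtain
\begin{equation}
\label{eq-rs}
s=\frac{A\sqrt\xi}{2},\qquad r=\frac{A}{2\sqrt\xi}.
\end{equation}
This proves Eq.~(\ref{eq-step}). A finite Stokes limit changes only the prefactor in Eq.~(\ref{eq-npass}).

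Equation~(\ref{eq-rs}) also applies to tweezer arrays that must end in one quantum state. After one slow pass, the remaining Feshbach molecules can be dissociated and imaged, and their sites discarded with the methods of Refs.~\cite{Picard2024,Ruttley2024}. If a small fraction $r\gg A$ is discarded, the defect probability of the retained sites falls to $A^2/4r$ at leading order.

\subsection{Continuous storage}
\label{section-continuous}

Let $\eta^*$ be the supremum of the efficiency over all pulses and all storage rates $\kappa(t)$. For all values of the parameters,
\begin{equation}
\label{eq-main}
\frac{\hat\Omega_b^2}{(\gamma+W_a)W}\le\frac{\eta^*}{1-\eta^*}\le\frac{\hat\Omega_b^2+WW_a}{\gamma W}.
\end{equation}
The two sides coincide if $W_a=0$. They differ by less than 0.1\% for the NaK parameters below, and by 1\% for RbCs. To this accuracy,
\begin{equation}
\eta^*=\frac{C}{1+C},\qquad C=\frac{\hat\Omega_b^2}{\gamma W}.
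\end{equation}
The error is now linear in $W$, and it depends only on the Rabi frequency of the transition that ends in the target. For detection, $C=1/\epsilon$. For creation, the weak pump transition no longer limits the efficiency and only sets the speed.

For the upper bound, we choose $c_a=1$ and $c_b=0$. In the no-jump evolution, the populations of $|a\rangle$, $|E\rangle$, and $|b\rangle$ are then damped at the rates $0$, $\gamma+W_a$, and $W+\kappa$. Define
\begin{align}
I&=\int_0^T|\psi_E|^2dt,\\
\Sigma&=|\psi_b(T)|^2+\int_0^T(W+\kappa)|\psi_b|^2dt .
\end{align}
All population that reaches $|b\rangle$ flows through $\Omega_b$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\Sigma\le\hat\Omega_b\int_0^T|\psi_b||\psi_E|\,dt\le\hat\Omega_b\sqrt{I\Sigma/W},
\end{equation}
and hence $\Sigma\le\hat\Omega_b^2I/W$. Equation~(\ref{eq-nojump}) and the norm balance of $\psi$ imply
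\begin{align}
1-\eta&\ge\gamma I+|\psi_a(T)|^2+|\psi_E(T)|^2\nonumber\\
&=1-\Sigma-W_aI .
\end{align}
Thus $1-\eta\ge\gamma I$ and $\eta\le(\hat\Omega_b^2/W+W_a)I$. Their ratio is the upper bound in Eq.~(\ref{eq-main}).

The lower bound is approached with constant real fields and constant $\kappa>0$, for which the efficiency can be found exactly. Measure $\Delta$ and $\delta$ as the energies of $|E\rangle$ and $|b\rangle$ relative to $|a\rangle$. All population eventually leaves the three levels, so $\bar\rho=\int_0^\infty\rho\,dt$ is finite. Put $n_i=\bar\rho_{ii}-\bar\rho_{EE}$. The integrated equations for the coherences are
\begin{align}
Z_0\bar\rho_{ba}&=-i(\Omega_b\bar\rho_{Ea}-\Omega_a\bar\rho_{bE}),\nonumber\\
Z_1\bar\rho_{Ea}&=-i(\Omega_an_a+\Omega_b\bar\rho_{ba}),\\
Z_2\bar\rho_{bE}&=i(\Omega_bn_b+\Omega_a\bar\rho_{ba}),\nonumber
\end{align}
with
\begin{align}
Z_0&=\kappa+W+2i\delta,\qquad Z_1=\gamma+W_a+2i\Delta,\nonumber\\
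Z_2&=\gamma+\kappa+W_b+2i(\delta-\Delta).
\end{align}
Their solution is $\bar\rho_{ba}=-\Omega_a\Omega_b(n_a/Z_1+n_b/Z_2)/Z$, where $Z=Z_0+\Omega_b^2/Z_1+\Omega_a^2/Z_2$. The population equations, $1=-\Omega_a\mathrm{Im}\,\bar\rho_{Ea}$ and $\eta=-\Omega_b\mathrm{Im}\,\bar\rho_{bE}$, become
\begin{equation}
1=m_an_a-mn_b,\qquad\eta=mn_a-m_bn_b,
\end{equation}
with
\begin{align}
m&=\mathrm{Re}\,\frac{\Omega_a^2\Omega_b^2}{Z_1Z_2Z},\qquad
m_a=\mathrm{Re}\left(\frac{\Omega_a^2}{Z_1}-\frac{\Omega_a^2\Omega_b^2}{Z_1^2Z}\right),\nonumber\\
m_b&=\mathrm{Re}\left(\frac{\Omega_b^2}{Z_2}-\frac{\Omega_a^2\Omega_b^2}{Z_2^2Z}\right).
\end{align}
Finally, $\eta=\kappa\bar\rho_{bb}$ and $1-\eta=\gamma\bar\rho_{EE}$ fix $n_b=\eta/\kappa-(1-\eta)/\gamma$. We arrive at
\begin{equation}
\label{eq-exact}
\eta=\frac{m/m_a+d/\gamma}{1+d/\kappa+d/\gamma},\qquad d=m_b-\frac{m^2}{m_a}.
\end{equation}

For $\Delta\to\infty$, we have $d=O(\Delta^{-2})$ and
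\begin{align}
4\Delta^2m&\to\Omega_a^2\Omega_b^2\,\mathrm{Re}\,Z_0^{-1},\nonumber\\
4\Delta^2(m_a-m)&\to\Omega_a^2(\gamma+W_a).
\end{align}
Equation~(\ref{eq-exact}) then reduces to
\begin{equation}
\label{eq-limit}
\frac{1-\eta}{\eta}=\frac{\gamma+W_a}{\Omega_b^2}\left(\kappa+W+\frac{4\delta^2}{\kappa+W}\right).
\end{equation}
Setting $\delta=0$ and $\Omega_b=\hat\Omega_b$, and letting $\kappa\to0$, completes the proof of Eq.~(\ref{eq-main}).

The storage rate also protects against slow field noise. Let $\delta$ vary from shot to shot with a root-mean-square value $\sigma_\delta>W/2$, and choose $\kappa+W=2\sigma_\delta$. Since $1/(1+u)$ is convex, Eq.~(\ref{eq-limit}) implies
\begin{equation}
\label{eq-static}
\langle\eta\rangle\ge\left[1+\frac{4\sigma_\delta(\gamma+W_a)}{\hat\Omega_b^2}\right]^{-1}.
\end{equation}

\subsection{Efficiencies for NaK and RbCs}
\label{section-numbers}

\begin{table*}
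\caption{One-way efficiencies in the three-level model, rounded. ``Standard'' is the maximum of Eq.~(\ref{eq-standard}) with $\Omega=\hat\Omega_p$. ``Single pass'' gives the bounds (\ref{eq-lower}) and (\ref{eq-upper}). The last two columns are for continuous storage, Eq.~(\ref{eq-main}), except in the last row, where Eq.~(\ref{eq-static}) is used with $\sigma_\delta=2\pi\times30$~kHz. The NaK value of $\hat\Omega_S$ is the one reached in the spectroscopy of Ref.~\cite{Bause2021}. We take $W_p=W_S$.}
\label{table-overview}
\renewcommand{\arraystretch}{1.3}
\begin{ruledtabular}
\begin{tabular}{l c c c c c c c c c}
System & $\gamma/2\pi$ & $\hat\Omega_p/2\pi$ & $\hat\Omega_S/2\pi$ & $W/2\pi$ & Measured & Standard & Single pass & $G\to F$ & $F\to G$\\
 & (MHz) & (MHz) & (MHz) & (kHz) & (\%) & (\%) & (\%) & (\%) & (\%)\\ \hline
NaK, unfiltered~\cite{Bause2021} & 11 & 2.2 & 17.1 & 18.4 & 64 & 63.5 & 75.7--84.0 & 96.0 & 99.93\\
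NaK, filtered~\cite{Bause2021} & 11 & 2.8 & 17.1 & 7.2 & 80 & 80.0 & 87.3--90.0 & 99.0 & 99.97\\
RbCs, laser noise only & 0.035 & 1.17 & 1.19 & 0.7 & -- & 99.1 & $\le99.45$ & 99.998 & 99.998\\
RbCs, with field noise~\cite{Maddox2024} & 0.035 & 1.17 & 1.19 & 0.7 & 98.7(1) & -- & $\le99.45$ & $\ge99.69$ & $\ge99.70$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{table-overview} compares these results with the experiments. For NaK, we set $W=2(D_p+D_S+\Gamma_{\rm tot})$, using the carrier widths $D$ and the fitted pedestal width $\Gamma_{\rm tot}$ of Ref.~\cite{Bause2021}. Equation~(\ref{eq-standard}) is then identical to the model of that work. For RbCs, we treat the reported linewidth of 346~Hz per laser as phase diffusion and include the reported shot-to-shot detuning of 30~kHz~\cite{Maddox2024}. The single-pass bound holds for every $\delta$, so it also holds on average. In all cases, storage exceeds both the measured efficiency and the bound on every single pass.

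The last two columns are limits of large detuning and long duration, but finite values suffice to beat a single pass. Consider filtered NaK lasers with $\delta=0$ and both Rabi frequencies equal to $2\pi\times2.8$~MHz. At $\Delta=2\pi\times0.5$~GHz and $\kappa=2\pi\times11$~kHz, we find $m/m_a=0.9751$ and $d/\kappa=0.0154$. Equation~(\ref{eq-exact}) gives $\eta=96.0\%$ in either direction, with a mean conversion time $\mathrm{tr}\,\bar\rho=74\,\mu$s. At $\Delta=2\pi\times2$~GHz and $\kappa=2\pi\times3$~kHz, it gives 98.2\% in 0.52~ms.

For RbCs, take both Rabi frequencies equal to $2\pi\times1.17$~MHz, $\Delta=2\pi\times100$~MHz, and $\kappa=2\pi\times60$~kHz. The errors at $\delta=\pm2\pi\times30$~kHz are then 0.35\% and 0.28\%, compared to the measured 1.3\%.

So far, we have counted the servo bumps as white noise. The following perturbative argument, which is not used in any of our bounds, indicates that this is pessimistic. At large $\Delta$, the Raman coupling $\Omega_R=\Omega_a\Omega_b/2\Delta$ is weak. For $\delta=0$, the golden-rule transfer rate is
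\begin{equation}
\frac{\Omega_R^2}{2}\int_0^\infty e^{-\kappa t/2}\,\mathrm{Re}\left\langle e^{i[\phi(t)-\phi(0)]}\right\rangle dt,
\end{equation}
where $\phi$ is the relative laser phase. Add to the phase diffusion an independent stationary pedestal of variance $\sigma_\phi^2$, with negligible weight at the offset $\Delta$. The scattering rate is unchanged to leading order. Since $\cos u\ge1-u^2/2$, the transfer rate retains at least a fraction $1-2\sigma_\phi^2$ of its value, whatever the shape of the pedestal. For the unfiltered NaK lasers, the carrier alone gives $W=2\pi\times4$~kHz, and the fitted noise fraction suggests $\sigma_\phi^2=0.046$. The resulting detection efficiency is 99\% without filter cavities.

The three-level approximation is the main limitation of these numbers. Neighboring excited levels are known to affect STIRAP in NaK~\cite{Liu2019}. At the detunings considered here, they will change both the Raman coupling and the scattering rate, and a quantitative design must include them. Shelved levels may also scatter Raman light~\cite{Picard2024}, and trap loss and imperfect storage add to the error.

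\section{Conclusion}

We have determined how the optimal conversion error depends on the laser linewidth in a lossy three-level system. A single pass is limited to $\frac43\sqrt\epsilon$ at leading order, whatever the pulses. With $N$ passes the optimum is $(\frac43\sqrt\epsilon)^{2-2^{1-N}}$, and with continuous storage it is $\gamma W/\hat\Omega_b^2$. For published laser parameters, the model error falls from 20\% to 1\% or less in NaK, and to 0.3\% in RbCs, where 1.3\% was measured. These are predictions and do not replace the measured records. The gain requires no additional laser power, but the converted molecules must be set aside or the failures identified. Detection is therefore the natural first test, since dissociation already provides the storage step. It would directly benefit molecular quantum gas microscopes and the readout of tweezer arrays.

\end{document}
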